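\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Noncooperative systems with subcritical growth in $\R^N$]{Existence and nonexistence of solutions to noncooperative Schr\"odinger systems with subcritical growth in $\R^N$: the optimal exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nonnegative solutions of the system
\[
-\Delta u=u^{p}+\beta u^{\frac{p-1}{2}}v^{\frac{p+1}{2}},\qquad
-\Delta v=v^{p}+\beta v^{\frac{p-1}{2}}u^{\frac{p+1}{2}}
\]
in $\R^N$, where $\beta>-1$ and $1<p<\frac{N+2}{N-2}$. Quittner and Souplet proved that zero is the only such solution if $N\le4$, or if $N\ge5$ and $p<\frac{N-1}{N-3}$. The rest of the subcritical range was left open. We show that the Liouville property fails for every $N\geq5$ and every $p$ with
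\[
\frac{N-1}{N-3}<p<\frac{N+2}{N-2}:
\]
if $\beta>-1$ is close to $-1$, there is a nontrivial bounded solution.

For the same exponents, a priori bounds fail for the Dirichlet problem in a solid torus.

Finally, we prove the Liouville theorem at $p=\frac{N-1}{N-3}$, $N\ge5$, for a general class of gradient systems. This determines the optimal exponent in every dimension $N\ge3$.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with nonnegative solutions of the Schr\"odinger system
\begin{equation}\label{1.1}
-\Delta u=u^{p}+\beta u^{\frac{p-1}{2}}v^{\frac{p+1}{2}},\qquad
-\Delta v=v^{p}+\beta v^{\frac{p-1}{2}}u^{\frac{p+1}{2}}\qquad\text{in }\R^N,
\end{equation}
where $N\ge3$, $p>1$ and $\beta>-1$. More generally, we consider gradient systems
\begin{equation}\label{1.2}
-\Delta U=\nabla F(U)\qquad\text{in }\R^N,
\end{equation}
with $F$ homogeneous of degree $p+1$ and subject to the conditions of Section 2. We say that the \emph{Liouville property} holds if zero is the only nonnegative solution. The restriction on $\beta$ is natural, since for $\beta=-1$ any pair of equal nonnegative constants solves \eqref{1.1}.

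When $v=0$, the system reduces to $-\Delta u=u^p$. Gidas and Spruck \cite{GS} proved the Liouville property for this equation when
\[
1<p<p_S:=\frac{N+2}{N-2},
\]
and bounded positive solutions exist for $p\ge p_S$. The cooperative case $\beta\geq0$ is accessible to the method of moving spheres in the whole subcritical range; see Reichel and Zou \cite{RZ}.

Systems of this kind model multicomponent condensates and beams in nonlinear optics, and $\beta<0$ describes repulsion between the components. Their Liouville theorems are the basic input of the rescaling method, which gives a priori bounds and universal singularity estimates \cite{GS2,PQS}.

For $\beta<0$ the comparison principle behind moving spheres is lost. In the cubic case with $N\le3$, Dancer, Wei and Weth \cite{DWW} obtained a priori bounds for a Dirichlet problem when $\beta>-1$, and unbounded sequences of positive solutions when $\beta\le-1$. Systems with more components were treated in \cite{TTVW,S2}. For $p=p_S$, nonradial solutions of competitive systems were found in \cite{GLW,CP}. The best Liouville theorem that we know for \eqref{1.1} is due to Quittner and Souplet \cite{QS1}; see also \cite[Theorem 2.1]{QS2}. For $N\ge5$ it involves the exponent
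\[
p_*:=\frac{N-1}{N-3}<p_S .
\]

\begin{theorem}[Quittner--Souplet]\label{QS}
Let $\beta>-1$ and $1<p<p_S$. If $N\ge5$, assume also that $p<p_*$. Then every bounded nonnegative solution of \eqref{1.1} is zero.
\end{theorem}

The range $p_*\le p<p_S$, $N\ge5$, has to our knowledge remained open; see the survey in \cite[Section 1.2]{QS2}. There were reasons to regard $p_*$ as an artifact of the proof. Radial solutions are excluded for all $p<p_S$ \cite{QS1}. Also, the proof uses the Pohozaev identity together with inequalities on spheres, a method developed for the Lane--Emden system by Serrin and Zou \cite{SZ} and Souplet \cite{S1}. For that system the method also reaches the full subcritical range only for $N\le4$, and a recent preprint of OpenAI \cite{OA} removes the restriction.

We show that for \eqref{1.1} the restriction cannot be removed. For every $p\in(p_*,p_S)$ and all $\beta>-1$ close to $-1$, we construct a bounded solution which is periodic in one variable and decays in the other $N-1$. Its two components are mirror images of each other. The exponent $p_*$ enters because such a solution behaves at infinity like a function on $\R^{N-1}$, and $p_*$ is the Serrin exponent of $\R^{N-1}$.

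Our second result concerns the Dirichlet problem
\begin{equation}\label{1.3}
-\Delta U=\nabla F(U)\quad\text{in }\Omega,\qquad U=0\quad\text{on }\partial\Omega .
\end{equation}
The same construction, carried out along a circle, gives an unbounded sequence of nonnegative solutions in a solid torus. Our third result is the Liouville theorem at $p=p_*$, which closes the remaining case.

One compactness step in the proof of Theorem \ref{T1} relies on the \emph{double truncation} that Lam and Lu \cite[Remark 5.2 and Proposition 5.2]{LL} used for $N$-Laplacian equations with exponential growth. They cut a nonlinear integral at a radius $R$ and at a height $A$. Above the height $A$ the integral is controlled by the energy. Below it, the nonlinearity is dominated by a power for which their coercive potential gives compactness. Our problem has no potential, and on $\R^{N-1}\times S^1$ the Dirichlet integral does not control the $L^{p+1}$ norm. However, it does control the $L^2$ norm of the difference of the two components, and for $\beta=-1$ this is enough to handle the part below the height $A$. A similar splitting by height, applied to a fractional power of the solution, lets us pass to $\beta>-1$. At $p=p_*$ we truncate at a height that depends on the radius, and we gain a logarithm in the mass of the upper part.

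Several other ingredients are borrowed. Symmetries that exchange the components were used in \cite{WW,DWW,CP}. Cutting off a term of a functional by a function of a norm is a known device; see for instance \cite{JL}. Lemma \ref{feedback} is a truncated form of the argument on spheres in \cite{S1,QS1}.

Section 2 lists the hypotheses and states the results, and Section 3 collects preliminary lemmas. The entire solutions are constructed in Section 4. Section 5 treats problem \eqref{1.3}, and Section 6 treats the exponent $p_*$.

\section{Assumptions and Main Results}

Let $K=[0,\infty)^m$ and $F\in C^1(\R^m)$. A \emph{solution} takes values in $K$, belongs to $W^{2,r}_{loc}$ for all $r<\infty$, and satisfies the system almost everywhere. Solutions of \eqref{1.1} are classical, since the right-hand sides are locally H\"older continuous. For nonexistence we use the following conditions, which are those of \cite[Theorem 2.1]{QS2} in the homogeneous case.

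\smallskip
$(F1)$ $F(tU)=t^{p+1}F(U)$ for all $t\ge0$ and $U\in K$.

$(F2)$ $F>0$ on $K\setminus\{0\}$.

$(F3)$ There is $\xi\in(0,\infty)^m$ such that $\xi\cdot\nabla F>0$ on $K\setminus\{0\}$.
\smallskip

For existence we take $m=2$ and $F=F_0+\eps F_1$, with the following conditions.

\smallskip
$(G1)$ $F_0,F_1\in C^1(\R^2)$ are nonnegative, homogeneous of degree $p+1$, even in each variable, and invariant under the exchange of the variables.

$(G2)$ $F_0(1,0)>0$, and $|\nabla F_0(u,v)|\le C(u+v)^{p-1}|u-v|$ on $K$.
\smallskip

System \eqref{1.1} corresponds to
\[
F_0=\frac{(|u|^s-|v|^s)^2}{p+1},\qquad F_1=\frac{2|uv|^s}{p+1},\qquad s=\frac{p+1}{2},\qquad \eps=1+\beta .
\]
Here $(G1)$ and $(G2)$ hold because $s>1$. For $\eps>0$ we also have $(F1)$--$(F3)$ with $\xi=(1,1)$, because on $K$
\[
\partial_1F+\partial_2F=(u^s-v^s)(u^{s-1}-v^{s-1})+\eps(uv)^{s-1}(u+v).
\]

Our results are the following. We write $x=(x',x_N)$ with $x'\in\R^{N-1}$.

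\begin{theorem}\label{T1}
Let $N\ge5$ and $p_*<p<p_S$, and assume $(G1)$ and $(G2)$. There is $\eps_1>0$ such that, for $0<\eps<\eps_1$, system \eqref{1.2} with $F=F_0+\eps F_1$ has a bounded solution $(u,v)$ with $u+v>0$ and $u\not\equiv v$. This solution is radial in $x'$, is $2$-periodic in $x_N$, tends to zero as $|x'|\to\infty$, and satisfies $v(x',x_N)=u(x',-x_N)$.

In particular, \eqref{1.1} has such a solution whenever $-1<\beta<-1+\eps_1$.
\end{theorem}

\begin{theorem}\label{T2}
Keep the hypotheses of Theorem \ref{T1}. Let $\omega$ be a smooth bounded domain whose closure lies in $(0,\infty)\times\R^{N-2}$, and let
\[
\Omega=\{(\rho\cos\theta,\rho\sin\theta,X''):\ (\rho,X'')\in\omega,\ \theta\in\R\}.
\]
There is $\eps_2>0$ such that, for $0<\eps<\eps_2$, problem \eqref{1.3} with $F=F_0+\eps F_1$ has a sequence of bounded solutions $U_k$ with $\|U_k\|_\infty\to\infty$.
\end{theorem}

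\begin{theorem}\label{T3}
Let $N\ge5$ and $p=p_*$, and assume $(F1)$--$(F3)$. Then zero is the only solution of \eqref{1.2}.
\end{theorem}

\begin{corollary}\label{C}
Let $N\ge3$ and $p>1$. System \eqref{1.1} has the Liouville property for every $\beta>-1$ if and only if
\[
p<p_S\qquad\text{and}\qquad (N-3)p\le N-1 .
\]
\end{corollary}

\begin{remark}
For $p<3$ the coupling in \eqref{1.1} is not Lipschitz, and we do not claim that each component is everywhere positive. The failure of the Liouville property is not caused by this. For $p_*<p<p_S$, take
\[
F_0=|U|^{p-3}(u^2-v^2)^2,\qquad F_1=|U|^{p-3}u^2v^2 .
\]
These satisfy $(G1)$ and $(G2)$. Where $F_i>0$, the derivative of $\log F_i$ in the direction $(1,1)$ is at least
\[
\frac4{u+v}-(3-p)\frac{u+v}{u^2+v^2}>0 .
\]
Hence $F_0+\eps F_1$ satisfies $(F1)$--$(F3)$. Moreover $|\partial_1F|\le Cu|U|^{p-1}$. By the strong maximum principle, the solution in Theorem \ref{T1} then has $u>0$ and $v>0$.
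\end{remark}

\begin{remark}
For $p_*<p<p_S$ we do not determine the full set of $\beta\in(-1,0)$ for which the Liouville property fails. Our proof of Theorem \ref{T2} uses that $\overline\Omega$ avoids the axis of rotation, so it does not cover the ball.
\end{remark}

\section{Preliminary Results}

In Lemmas \ref{alg} and \ref{cyl} we assume the hypotheses of Theorem \ref{T1}. Put
\[
d=N-1,\qquad d^*=\frac{2d}{d-2},\qquad a=\frac{d(p-1)}2,\qquad \gamma=a-p,\qquad b=\frac{1+\gamma}2 .
\]
Since $1+\gamma=(d-2)(p-1)/2$, the condition $p>p_*$ is equivalent to $\gamma>0$. Also $p+1<\frac{2N}{N-2}<d^*$, which gives $\gamma<1$. Thus
\begin{equation}\label{exps}
0<\gamma<1,\qquad 1<a<p+1<d^*,\qquad b\,d^*=a .
\end{equation}

\begin{lemma}\label{alg}
For $u,v\ge0$ and $z=u+v$ we have
\begin{gather}
F_0(u,v)\le Cz^{p-1}(u-v)^2,\label{alg1}\\
u^\gamma\partial_1F_0(u,v)+v^\gamma\partial_2F_0(u,v)\le Cz^{p-1}(u^b-v^b)^2 .\label{alg2}
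\end{gather}
\end{lemma}

\begin{proof}
By $(G2)$ and Euler's identity, $F_0$ vanishes on the diagonal. Integrating $\nabla F_0$ from $(z/2,z/2)$ to $(u,v)$ gives \eqref{alg1}.

Both sides of \eqref{alg2} are homogeneous of degree $p+\gamma$, so we may take $z=1$. Then $|u^b-v^b|\ge b|u-v|$. If $|u-v|\ge\frac12$, the inequality follows because its left side is bounded. Otherwise $u,v\in[\frac14,\frac34]$, and by Euler's identity the left side equals
\[
(p+1)u^{\gamma-1}F_0+(v^{\gamma-1}-u^{\gamma-1})\,v\,\partial_2F_0 .
\]
This is at most $C(u-v)^2$, by \eqref{alg1} and $(G2)$.
\end{proof}

Let $\T=\R/2\mathbb Z$ and $\mathcal C=\R^d\times\T$, with points $(x',y)$. For a function $u$ on $\mathcal C$, set $\tilde u(x',y)=u(x',-y)$. Let
\[
\Theta(t)=\min\{|t|^{p+1},|t|^{d^*}\}.
\]

\begin{lemma}\label{cyl}
For $u\in H^1(\mathcal C)$ we have
\begin{equation}\label{cyl1}
\int_{\mathcal C}(u-\tilde u)^2\le C\|\nabla u\|_2^2,\qquad
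\int_{\mathcal C}\Theta(u)\le C\big(\|\nabla u\|_2^{p+1}+\|\nabla u\|_2^{d^*}\big).
\end{equation}
In particular, if $u\ge0$, $\|\nabla u\|_2\le\Lambda$ and $z=u+\tilde u$, then for every $A>0$
\begin{equation}\label{cyl2}
\int_{\{z>A\}}z^{p+1}\le C(\Lambda,A).
\end{equation}
\end{lemma}

\begin{proof}
The function $u-\tilde u$ has mean zero in $y$, so the first estimate is Poincar\'e's inequality on $\T$.

Let $\bar u(x')$ be the mean of $u$ in $y$. Sobolev's inequality in $\R^d$ gives $\|\bar u\|_{d^*}\le C\|\nabla u\|_2$. Poincar\'e's inequality and the embedding $H^1(\mathcal C)\subset L^{p+1}(\mathcal C)$ give $\|u-\bar u\|_{p+1}\le C\|\nabla u\|_2$. Since
\[
\Theta(u)\le2^{d^*}\big(|\bar u|^{d^*}+|u-\bar u|^{p+1}\big),
\]
the second estimate follows. Finally, $z^{p+1}\le C(A)\Theta(z)$ where $z>A$.
\end{proof}

The next two lemmas are standard.

\begin{lemma}\label{local}
Let $1<p<p_S$, and let $B_1$ be the unit ball of $\R^N$. Suppose that $0\le z\in H^1(B_1)$, $-\Delta z\le C_1z^p$ and $\int_{B_1}z^{p+1}\le\Lambda$. Then
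\[
\sup_{B_{1/2}}z\le C(N,p,C_1,\Lambda)\|z\|_{L^{p+1}(B_1)} .
\]
\end{lemma}

\begin{proof}
We have $-\Delta z\le Vz$, where $V=C_1z^{p-1}$ is bounded in $L^{(p+1)/(p-1)}(B_1)$, and $\frac{p+1}{p-1}>\frac N2$. The claim is then the De Giorgi--Moser estimate for subsolutions \cite[Theorem 4.1]{HL}.
\end{proof}

\begin{lemma}[cf. \cite{PQS}]\label{doubling}
Assume $(F1)$ with $p>1$. If \eqref{1.2} has a nonzero solution, then it has a nonzero bounded solution.
\end{lemma}

\begin{proof}
We may assume that $U(0)\ne0$. Let $g=|U|^{(p-1)/2}$, and let $x_n$ maximize $(n-|x|)g(x)$ on $\overline B_n$. Put $d_n=n-|x_n|$ and $\lambda_n=1/g(x_n)$. Then $d_n/\lambda_n\ge ng(0)\to\infty$, and $g\le2g(x_n)$ on $B_{d_n/2}(x_n)$.

The solutions $U_n(x)=\lambda_n^{2/(p-1)}U(x_n+\lambda_nx)$ therefore satisfy $|U_n(0)|=1$, and $|U_n|\le2^{2/(p-1)}$ on balls that exhaust $\R^N$. By interior $W^{2,r}$ estimates, a subsequence converges to the required solution.
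\end{proof}

\section{The existence of solutions for the system (\ref{1.2})}

We first solve the system on bounded parts of $\mathcal C$, with estimates that do not depend on their size. A weight is included for use in Section 5.

Fix $h_0\in(0,1]$. Let $D\subset\R^d$ be a bounded open set that contains a ball of radius one. Let $h\in C^\infty(\overline D)$ satisfy $h_0\le h\le1$. On $Q=D\times\T$ define
\[
d\nu=h\,dx'dy,\qquad Lu=h^{-1}\operatorname{div}_{x'}(h\nabla_{x'}u)+h^{-2}u_{yy},
\]
and give $H^1_0(Q)$ the scalar product $\langle\cdot,\cdot\rangle$ associated with
\[
\|u\|^2=\int_Q\big(|\nabla_{x'}u|^2+h^{-2}u_y^2\big)\,d\nu .
\]
We extend functions by zero to $\mathcal C$. Since $h_0\|\nabla u\|_2^2\le\|u\|^2\le h_0^{-1}\|\nabla u\|_2^2$, Lemma \ref{cyl} applies with constants independent of $D$ and $h$.

\begin{proposition}\label{main}
Assume the hypotheses of Theorem \ref{T1}. There are $\eps_0,c,C>0$, depending only on $N,p,F_0,F_1$ and $h_0$, with the following property. For $0<\eps<\eps_0$ and $F=F_0+\eps F_1$, there is a nonnegative $u\in H^1_0(Q)$ which satisfies
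\begin{equation}\label{sys}
-Lu=\partial_1F(u,\tilde u),\qquad -L\tilde u=\partial_2F(u,\tilde u)
\end{equation}
weakly in $Q$, and
\begin{equation}\label{bounds}
\|u\|\le C,\qquad\int_Qu^{p+1}d\nu\le C,\qquad\int_QF_0(u,\tilde u)\,d\nu\ge c .
\end{equation}
If $D$ is a ball centered at the origin and $h=1$, then $u$ can be taken radial in $x'$.
\end{proposition}

\begin{proof}
Let $M\ge1$, to be chosen at the end. Constants in this proof depend only on the quantities listed in the statement. In particular, they do not depend on $M$ or $\eps$.

\smallskip
\emph{Step 1: a truncated problem.} Fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. Define
\[
\Phi_i(u)=\int_QF_i(u,\tilde u)\,d\nu,\qquad \mathcal N(u)=\int_Q|u|^a\,d\nu,
\]
\[
J(u)=\Phi_0(u)+\eps\,\chi\Big(\frac{\mathcal N(u)}M\Big)\Phi_1(u).
\]
By \eqref{exps} and the compact embedding $H^1_0(Q)\subset L^{p+1}(Q)$, the functional $J$ is of class $C^1$ and weakly sequentially continuous. So it attains its maximum on $\{\|u\|\le1\}$ at some $u$. As $J(|u|)=J(u)$, we may assume that $u\ge0$.

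There is $\lambda\ge0$, with $\lambda=0$ if $\|u\|<1$, such that $J'(u)=2\lambda\langle u,\cdot\rangle$. The symmetry of $F_i$ and the change of variable $y\mapsto-y$ give
\[
\Phi_i'(u)\varphi=2\int_Q\partial_1F_i(u,\tilde u)\varphi\,d\nu .
\]
Hence, for every $\varphi\in H^1_0(Q)$,
\begin{equation}\label{EL}
\lambda\langle u,\varphi\rangle=\int_Q\big[\partial_1F_0(u,\tilde u)+\eps\chi_0\,\partial_1F_1(u,\tilde u)-\kappa u^{a-1}\big]\varphi\,d\nu,
\end{equation}
where
\[
\chi_0=\chi\Big(\frac{\mathcal N(u)}M\Big),\qquad
\kappa=-\frac{\eps a}{2M}\,\chi'\Big(\frac{\mathcal N(u)}M\Big)\Phi_1(u)\ge0 .
\]
In the radial case we maximize among functions radial in $x'$. The gradient of $J$ at such a function is again radial, because $J$ and the scalar product are rotation invariant. So \eqref{EL} still holds for all $\varphi$.

\smallskip
\emph{Step 2: bounds for the multiplier.} Put $z=u+\tilde u$. By \eqref{alg1} and Lemma \ref{cyl},
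\[
\Phi_0(u)\le C\int_{\{z\le1\}}(u-\tilde u)^2+C\int_{\{z>1\}}z^{p+1}\le C .
\]
Since $a<p+1$, we have $u^{p+1}\le u^a+\Theta(u)$, and therefore
\begin{equation}\label{p1}
\Phi_1(u)\le C\int_Qu^{p+1}d\nu\le C(\mathcal N(u)+1).
\end{equation}
If $\mathcal N(u)\ge2M$, then $\chi_0=\kappa=0$. In all cases it follows that
\begin{equation}\label{small}
\eps\chi_0\Phi_1(u)+\eps\chi_0\mathcal N(u)+\kappa\mathcal N(u)\le C\eps M .
\end{equation}

Fix a smooth $\varphi_0\ge0$, radial in $x'$ and compactly supported in $\{|x'|<1\}\times(0,1)$, with $\|\nabla\varphi_0\|_2^2=h_0$. Translate it in $x'$, if necessary, so that it is supported in $Q$. Then $\|\varphi_0\|\le1$, and $\varphi_0$, $\tilde\varphi_0$ have disjoint supports. Thus
\[
J(u)\ge\Phi_0(\varphi_0)\ge2h_0F_0(1,0)\int_{\mathcal C}\varphi_0^{p+1}=:2c_0>0 .
\]
Taking $\varphi=u$ in \eqref{EL} gives
\[
\lambda\|u\|^2=\frac{p+1}2J(u)-\kappa\mathcal N(u).
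\]
By \eqref{small}, there is a constant $\eta_0\in(0,1)$ such that $\eps M\le\eta_0$ implies
\begin{equation}\label{lambda}
\Phi_0(u)\ge c_0,\qquad\|u\|=1,\qquad c_0\le\lambda\le C .
\end{equation}
From now on we assume that $\eps M\le\eta_0$.

\smallskip
\emph{Step 3: an estimate for $u^b$.} For $\delta>0$, take $\varphi=(u+\delta)^\gamma-\delta^\gamma$ in \eqref{EL}. This function lies in $H^1_0(Q)$, and $0\le\varphi\le u^\gamma$, by \eqref{exps}. The left side of \eqref{EL} equals
\[
\lambda\gamma b^{-2}\,\big\|(u+\delta)^b-\delta^b\big\|^2 .
\]
On the right side we discard the term containing $\kappa$, which is nonpositive. The remaining integrand is dominated by $Cz^{p+\gamma}=Cz^a\in L^1(Q)$. Letting $\delta\to0$, we find that $\phi:=u^b$ belongs to $H^1_0(Q)$ and that
\[
c\|\phi\|^2\le\int_Qu^\gamma\partial_1F_0(u,\tilde u)\,d\nu+C\eps\chi_0\mathcal N(u).
\]
By symmetry, the integral here equals
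\[
\frac12\int_Q\big(u^\gamma\partial_1F_0(u,\tilde u)+\tilde u^\gamma\partial_2F_0(u,\tilde u)\big)\,d\nu .
\]
So \eqref{alg2} and \eqref{small} give
\begin{equation}\label{phi}
\|\phi\|^2\le C\int_Qz^{p-1}(\phi-\tilde\phi)^2+C .
\end{equation}
We now truncate at a height $A$. By \eqref{cyl1} applied to $\phi$,
\[
\int_{\{z\le A\}}z^{p-1}(\phi-\tilde\phi)^2\le CA^{p-1}\|\phi\|^2 .
\]
By \eqref{cyl2} applied to $u$,
\[
\int_{\{z>A\}}z^{p-1}(\phi-\tilde\phi)^2\le\int_{\{z>A\}}z^{p+\gamma}\le A^{\gamma-1}\int_{\{z>A\}}z^{p+1}\le C(A).
\]
Choose $A$ so small that the first contribution is absorbed by the left side of \eqref{phi}. We obtain $\|\phi\|\le C$.

\smallskip
\emph{Step 4: the cutoff is inactive.} Where $u\le1$ we have $u^a=\phi^{d^*}=\Theta(\phi)$. Where $u>1$ we have $u^a\le u^{p+1}=\Theta(u)$. Lemma \ref{cyl} therefore gives
\[
\mathcal N(u)\le\int_{\mathcal C}\Theta(\phi)+\int_{\mathcal C}\Theta(u)\le C_0,
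\]
with $C_0$ independent of $M$ and $\eps$.

Choose $M=C_0+1$ and $\eps_0=\eta_0/M$. For $\eps<\eps_0$ we get $\chi_0=1$ and $\kappa=0$, so that $-\lambda Lu=\partial_1F(u,\tilde u)$. By homogeneity, $\lambda^{-1/(p-1)}u$ solves the first equation in \eqref{sys}. The second follows by reflection in $y$. The bounds \eqref{bounds} follow from \eqref{p1} and \eqref{lambda}.
\end{proof}

\subsection{The proof of Theorem \ref{T1}}

Let $\eps_1$ be the number $\eps_0$ for $h_0=1$, and fix $\eps\in(0,\eps_1)$. Proposition \ref{main}, with $D=\{|x'|<k\}$ and $h=1$, gives functions $u_k$ that are radial in $x'$. By \eqref{bounds}, a subsequence converges weakly in $H^1_{loc}(\mathcal C)$ and strongly in $L^{p+1}_{loc}(\mathcal C)$ to some $u\ge0$ in $L^{p+1}(\mathcal C)$. The pair $(u,\tilde u)$, regarded as a periodic function on $\R^N$, is a weak solution of \eqref{1.2}.

We use the double truncation to show that $u\not\equiv\tilde u$. Let $z_k=u_k+\tilde u_k$ and $A>0$. By \eqref{alg1} and \eqref{cyl1},
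\begin{equation}\label{low}
\int_{\{|x'|>R,\ z_k\le A\}}F_0(u_k,\tilde u_k)\le CA^{p-1}.
\end{equation}
On $\{z_k>A\}$ we have $F_0(u_k,\tilde u_k)\le Cg_k^{p+1}$, where $g_k=(z_k-A/2)_+$. By \eqref{bounds}, $\|g_k\|_{H^1(\mathcal C)}\le C(A)$.

We now argue as in \cite{Li}. Divide $\mathcal C$ into cells $P$, each the product of a unit cube and $\T$. For large $R$, a cell that meets $\{|x'|>R\}$ has at least $cR$ pairwise disjoint rotated copies. Since $g_k$ is radial in $x'$, such a cell satisfies $\int_Pg_k^{p+1}\le C/R$. Sobolev's inequality on $P$ then gives
\[
\int_Pg_k^{p+1}\le CR^{-\frac{p-1}{p+1}}\|g_k\|_{H^1(P)}^2 .
\]
Summing over these cells, we get
\begin{equation}\label{high}
\int_{\{|x'|>R,\ z_k>A\}}F_0(u_k,\tilde u_k)\le C(A)R^{-\frac{p-1}{p+1}}.
\end{equation}
Choose first $A$ and then $R$ so that the right sides of \eqref{low} and \eqref{high} add up to at most $c/2$, with $c$ as in \eqref{bounds}. Local convergence gives
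\[
\int_{\{|x'|\le R\}}F_0(u,\tilde u)\ge\frac c2 .
\]
Since $F_0$ vanishes on the diagonal, $u\not\equiv\tilde u$.

The function $z=u+\tilde u$ lies in $L^{p+1}(\mathcal C)$ and satisfies $|\Delta z|\le Cz^p$. By Lemma \ref{local}, it is bounded and tends to zero as $|x'|\to\infty$. Hence $u\in W^{2,r}_{loc}$ for all $r<\infty$. Finally $|\Delta z|\le Cz$ and $z\not\equiv0$, so $z>0$ by the strong maximum principle. \qed

\section{The multiplicity result for the problem (\ref{1.3})}

In cylindrical coordinates, the Laplacian of a solid torus is a multiple of the operator $L$ of Section 4. Increasing the number of periods along the torus enlarges $D$ and leaves $h_0$ fixed.

\subsection{The proof of Theorem \ref{T2}}

After a dilation we may assume that $h_0\le\rho\le1$ on $\omega$, for some $h_0>0$. Let $\eps_2$ be the number $\eps_0$ for this $h_0$. For an integer $k\geq1$, put $\ell=k/\pi$ and
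\[
x'=\ell(\rho,X''),\qquad y=\ell\theta,\qquad D=\ell\omega,\qquad h(x')=x'_1/\ell=\rho .
\]
Functions on $Q=D\times\T$ correspond to functions on $\Omega$ with period $2\pi/k$ in $\theta$, and
\[
\Delta=\rho^{-1}\partial_\rho(\rho\,\partial_\rho)+\rho^{-2}\partial_\theta^2+\Delta_{X''}=\ell^2L .
\]
For large $k$, the set $D$ contains a ball of radius one. Let $u$ be given by Proposition \ref{main}. Then
\[
U_k=\ell^{2/(p-1)}(u,\tilde u)
\]
is a nonnegative weak solution of \eqref{1.3} in $H^1_0(\Omega;\R^2)$. As $p<p_S$, the usual bootstrap gives $U_k\in W^{2,r}(\Omega)$ for all $r<\infty$. By \eqref{bounds}, \eqref{alg1} and \eqref{cyl1},
\[
c\le\int_QF_0(u,\tilde u)\,d\nu\le C\|u\|_\infty^{p-1}\int_Q(u-\tilde u)^2\le C\|u\|_\infty^{p-1}.
\]
Hence $\|U_k\|_\infty\ge c\,k^{2/(p-1)}\to\infty$. \qed

\section{The nonexistence result at the exponent $p_*$}

In this section $N\ge5$, $p=p_*$, conditions $(F1)$--$(F3)$ hold, and $U$ is a nonzero solution of \eqref{1.2}. Put $z=\xi\cdot U$. By homogeneity, $z$ is comparable to $|U|$, $F(U)$ is comparable to $z^{p+1}$, and
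\begin{equation}\label{z}
cz^p\le-\Delta z\le Cz^p,\qquad|\Delta U|\le Cz^p .
\end{equation}
In particular, $z$ is superharmonic and positive. Define
\[
d\mu=z^p\,dx,\qquad E(x,r)=\int_{B_r(x)}z^{p+1}.
\]
We have $2/(p-1)=N-3$, $p(N-3)=N-1$ and $(p+1)(N-3)=2N-4$. Therefore the scaling $U\mapsto r^{N-3}U(x+r\,\cdot)$ preserves solutions. It turns $r^{-1}\mu(B_r(x))$ into $\mu(B_1)$, and $r^{N-4}E(x,r)$ into $E(0,1)$. In the next two lemmas the constants do not depend on $U$.

\begin{lemma}\label{basic}
For all $x\in\R^N$ and $r>0$,
\begin{equation}\label{mass}
\mu(B_r(x))\le Cr,\qquad z\ge cr^{2-N}\mu(B_r(x))\quad\text{on }B_r(x).
\end{equation}
Moreover, if $\mathcal M(x)=\sup_{0<\rho\le1}\rho^{-N}\mu(B_\rho(x))$, then
\begin{equation}\label{grad}
|\nabla U|^2\le C(z\mathcal M+z^2).
\end{equation}
\end{lemma}

\begin{proof}
For the first bound we scale to $r=1$. Let $\zeta$ be a cutoff function equal to one on $B_1(x)$, and let $p'=p/(p-1)$. Testing \eqref{z} with $\zeta^{2p'}$ gives
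\[
\int z^p\zeta^{2p'}\le C\int z\,\zeta^{2p'-2}\le C\Big(\int z^p\zeta^{2p'}\Big)^{1/p}.
\]
The second bound holds because a nonnegative superharmonic function dominates the Newtonian potential of $-\Delta z$.

Estimate \eqref{grad} is a pointwise interpolation inequality of the kind studied in \cite{MS}. For $0<\rho\le1$, Green's representation with a cutoff gives
\[
|\nabla U(x)|\le C\rho^{-N-1}\int_{B_\rho(x)}|U|+C\int_{B_\rho(x)}\frac{|\Delta U(\hat x)|}{|x-\hat x|^{N-1}}\,d\hat x .
\]
The first term is at most $Cz(x)/\rho$, since $z$ is superharmonic. The second is at most $C\rho\mathcal M(x)$, by summation over dyadic annuli. Take $\rho=\min\{1,(z(x)/\mathcal M(x))^{1/2}\}$.
\end{proof}

The following lemma requires small mass only above a given height.

\begin{lemma}\label{feedback}
For each $\delta\in(0,1)$ there are $\eta,C_\delta>0$ with the following property. If $x\in\R^N$, $r>0$, $t\ge0$ and
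\[
\mu\big(B_{2r}(x)\cap\{z>t\}\big)\le\eta r,
\]
then
\begin{equation}\label{fb}
E(x,r)\le\delta E(x,4r)+C_\delta\,(tr+r^{4-N}).
\end{equation}
\end{lemma}

\begin{proof}
By scaling we take $x=0$ and $r=1$, and we write $E(\rho)=E(0,\rho)$. Let $q=(p+1)/p$. The maximal theorem gives $\int_{B_2}\mathcal M^q\le CE(4)$. By \eqref{mass} and Chebyshev's inequality, there is $\rho\in(1,2)$ such that, on $S=\partial B_\rho$,
\[
\int_Sz^p\le C,\qquad\int_{S\cap\{z>t\}}z^p\le4\eta,\qquad\int_S\mathcal M^q\le CE(4).
\]
Put
\[
P=\int_Sz^{p+1},\qquad G=\int_S\big(|\nabla U|^2+z^2\big).
\]
For $\tau\in(0,1)$, \eqref{grad} and Young's inequality give
\begin{equation}\label{G}
G\le\tau E(4)+C(\tau)(P+1).
\end{equation}

The sphere $S$ has dimension $N-1$, so its Sobolev exponent is $2(N-1)/(N-3)=2p$. For $g=(z-t)_+$, H\"older's and Sobolev's inequalities give
\[
\int_Sg^{p+1}\le\Big(\int_Sg^{2p}\Big)^{1/p}\Big(\int_Sg^p\Big)^{1-1/p}\le C\eta^{1-1/p}G .
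\]
Where $z\le2t$ we have $z^{p+1}\le2tz^p$, and where $z>2t$ we have $z\le2g$. Thus
\begin{equation}\label{P}
P\le Ct+C\eta^{1-1/p}G .
\end{equation}
If $\eta$ is small in terms of $\tau$, then \eqref{G} and \eqref{P} imply
\[
P+G\le4\tau E(4)+C(\tau)(t+1).
\]

With $U_r$ the radial derivative, the Pohozaev identity on $B_\rho$ reads
\[
\Big(N-\frac{(N-2)(p+1)}2\Big)\int_{B_\rho}F(U)
=\int_S\Big[\rho\Big(F(U)+|U_r|^2-\frac12|\nabla U|^2\Big)+\frac{N-2}2\,U\cdot U_r\Big].
\]
The coefficient on the left is positive because $p<p_S$. Hence $E(1)\le C(P+G)$, and it remains to choose $\tau$ small in terms of $\delta$.
\end{proof}

For $p<p_*$ the whole mass of $B_R$ is $o(R)$. At $p=p_*$, \eqref{mass} gives only $O(R)$, and the next proposition recovers a logarithm after truncation. The count in Step 2 is related to the fact that sets of finite length have zero $W^{2,(N-1)/2}$ capacity; compare \cite{AH,BP}.

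\begin{proposition}\label{log}
If $U$ is bounded, there is $C=C(U)$ such that, for all large $R$,
\[
\mu\big(B_{2R}\cap\{z>R^{-3/2}\}\big)\le\frac{CR}{\log R}.
\]
\end{proposition}

\begin{proof}
Let $Z=B_{2R}\cap\{z>R^{-3/2}\}$ and $r_j=4^jR^{4/5}$. Let $n$ be the largest integer with $r_n\le R$, so that $4^n\le R^{1/5}<4^{n+1}$. Take $\eta$ and $C_\delta$ from Lemma \ref{feedback} with $\delta=\frac12\,4^{-10N}$. Call an index $j\in\{0,\dots,n-1\}$ \emph{heavy} for $x$ if
\[
\mu(B_{2r_j}(x))>\eta r_j .
\]
Below, how large $R$ must be does not depend on $x\in Z$.

\smallskip
\emph{Step 1: for each $x\in Z$, at least $n/2$ indices are heavy.} For large $R$ we have
\begin{equation}\label{start}
E(x,r_0)\ge2C_\delta r_0^{4-N}.
\end{equation}
Indeed, otherwise Lemma \ref{local}, after scaling, would give
\[
z(x)\le Cr_0^{3-N}\le Cr_0^{-2}=CR^{-8/5},
\]
which contradicts $z(x)>R^{-3/2}$.

If $j$ is not heavy, apply Lemma \ref{feedback} with $r=r_j$ and $t=0$. By \eqref{start}, the last term in \eqref{fb} is at most $\frac12E(x,r_j)$. Hence
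\[
E(x,r_{j+1})\ge4^{10N}E(x,r_j).
\]
For heavy $j$ we still have $E(x,r_{j+1})\ge E(x,r_j)$. If at least $n/2$ indices were not heavy, we would obtain
\[
E(x,R)\ge4^{5Nn}E(x,r_0)\ge cR^NR^{4-N}=cR^4 .
\]
This is impossible for large $R$, because \eqref{mass} gives
\begin{equation}\label{linear}
E(x,R)\le\|z\|_\infty\,\mu(B_R(x))\le CR .
\end{equation}

\smallskip
\emph{Step 2: counting the heavy balls.} Let $Z_j$ be the set of points of $Z$ for which $j$ is heavy. By Step 1,
\begin{equation}\label{sum}
\frac n2\,\mu(Z)\le\sum_{j=0}^{n-1}\mu(Z_j).
\end{equation}
Choose a maximal family of points $x_1,\dots,x_{m_j}\in Z_j$ with mutual distances at least $4r_j$. The balls $B_{4r_j}(x_i)$ cover $Z_j$, so $\mu(Z_j)\le Cm_jr_j$ by \eqref{mass}. The balls $B_{2r_j}(x_i)$ are disjoint and lie in $B_{4R}$.

Let $B$ be one of the latter balls. Since $j$ is heavy for its center, \eqref{mass} gives $z\ge c_1r_j^{3-N}$ on $B$. By \eqref{mass} and Chebyshev's inequality, there is $C_1$ such that $z\le C_1r_j^{3-N}$ on at least half of $B$. Put
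\[
\Lambda_j=\{c_1\le r_j^{N-3}z\le C_1\}.
\]
Then
\[
\mu(B\cap\Lambda_j)\ge\tfrac12|B|\,c_1^p\,r_j^{-p(N-3)}=cr_j .
\]
Summing over the disjoint balls gives $\mu(Z_j)\le C\mu(B_{4R}\cap\Lambda_j)$.

The radii $r_j$ form a geometric sequence, so each point lies in a bounded number of the sets $\Lambda_j$. Therefore
\[
\sum_{j=0}^{n-1}\mu(Z_j)\le C\mu(B_{4R})\le CR .
\]
As $n\ge c\log R$, the proposition follows from \eqref{sum}.
\end{proof}

\subsection{The proof of Theorem \ref{T3}}

Suppose that there is a nonzero solution. By Lemma \ref{doubling}, we may assume that it is bounded. Take $\delta=1/16$ in Lemma \ref{feedback}. By Proposition \ref{log}, the hypothesis of that lemma holds with $x=0$, $r=R$ and $t=R^{-3/2}$, for all large $R$. Thus
\[
E(0,R)\le\frac1{16}E(0,4R)+C\big(R^{-1/2}+R^{4-N}\big).
\]
The last term tends to zero, while $E(0,R)\ge E(0,1)>0$. Hence $E(0,4R)\ge8E(0,R)$ for all large $R$. Iterating this inequality contradicts \eqref{linear}. \qed

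\subsection{The proof of Corollary \ref{C}}

Suppose that $p<p_S$ and $(N-3)p\le N-1$. If $N\le4$, or if $N\ge5$ and $p<p_*$, the Liouville property follows from Theorem \ref{QS} and Lemma \ref{doubling}. If $N\ge5$ and $p=p_*$, it follows from Theorem \ref{T3}.

Conversely, if $p\ge p_S$, a positive solution of $-\Delta u=u^p$ together with $v=0$ solves \eqref{1.1}. The only remaining case is $N\ge5$ and $p_*<p<p_S$, and there Theorem \ref{T1} gives a nonzero solution for some $\beta>-1$. \qed

\end{document}
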